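\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Cminus}[1]{\mathbf C_{#1}^{-}}

\title{A short proof that finite inclines are finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Wu's theorem that every finite
incline generates a Cross variety and is therefore finitely based.
The proof shows that, for an incline of additive height $h\ge2$,
identities in $2h$ variables suffice. The previous bound was $h-1+2^h$.
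The same argument covers infinite inclines of finite additive height
and all subvarieties of the decreasing Catalan semiring varieties.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{ai-semiring} $(S;+,\cdot)$ consists of a semilattice $(S;+)$
and a semigroup $(S;\cdot)$ linked by the two distributive laws. It is
ordered by putting $a\le b$ when $a+b=b$. The ai-semirings in which
\begin{equation}\label{eq:incline}
 xy\le x,\qquad xy\le y
\end{equation}
are the \emph{inclines}; no commutativity of multiplication is assumed.
For their general theory, see Cao, Kim, and Roush~\cite{CKR} and Kim
and Roush~\cite{KR}.

A \emph{variety} is the class of all models of some set of identities,
and $\var S$ is the smallest variety containing the algebra $S$. If the
set of identities can be taken finite, the variety is \emph{finitely
based}, and the same is said of any algebra generating it. Finite
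ai-semirings need not have this property. Dolinka~\cite{Dolinka} found
the first counterexample, and Jackson, Ren, and Zhao~\cite{JRZ} found
one with only three elements. Gusev and Volkov~\cite{GV} observed that
no counterexample was known among inclines.

A finitely based variety that has a finite generating algebra and a
finite lattice of subvarieties is called a \emph{Cross variety}.
Wu recently settled the matter as follows.

\begin{theorem}[{Wu~\cite[Theorem~1.1]{Wu}}]\label{thm:main}
If $S$ is a finite incline, then $\var S$ is a Cross variety.
In particular, $S$ is finitely based.
\end{theorem}

Our purpose is to give a simpler proof. For $h\ge2$, let $\I_h$ be the
variety of inclines that satisfy
\[
 \tau_{h,N}:\quad
 x_1\cdots x_h\le
 \sum_{i=1}^{h}x_1\cdots x_{i-1}x_i^{\,N}x_{i+1}\cdots x_h
\]
for every $N\ge1$. These laws come from Gusev and Volkov~\cite{GV}.
For $n\ge3$, the inclines satisfying the single law $\tau_{n-1,n}$ form
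the variety denoted by $\W_n$ in~\cite{Wu}, and we shall see that
$\W_n=\I_{n-1}$. The proof also yields the following statement.

\begin{theorem}\label{thm:uniform}
Let $h\ge2$. The variety $\I_h$ is locally finite. Each of its
subvarieties is a Cross variety and is defined by identities in at most
$2h$ variables. Every incline of additive height at most $h$ lies in
$\I_h$, and hence generates a Cross variety.
\end{theorem}

Wu~\cite[Theorem~1.2 and Corollary~5.2]{Wu} proved this with the
exponential bound $h-1+2^h$ in place of $2h$.

We keep the general plan of~\cite{Wu}: a chain of prefixes gives the
laws $\tau_{h,N}$, these laws give a bound on the number of variables,
and the bound gives the Cross property. We also borrow two ideas from
the middle step of that plan, namely to merge neighboring parts of a
word inductively, and to lower the values of the variables in an
inequality without losing its left-hand side. In~\cite{Wu} that step
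requires a calculus of idempotent blocks, a normal form with marked
positions, and a classification of variables by the blocks containing
them. None of these is needed here. We cut a word into fewer than $2h$
factors, raise each factor to the power of its own length, and replace
each variable by the \emph{sum} of the factors lying below it.
(Approximation by joins or meets from a finite set is a familiar device
in finite model arguments; compare McKinsey and Tarski~\cite{MT}.)
Local finiteness of $\I_h$ is not needed for Theorem~\ref{thm:main}
either.

Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:prelim}--\ref{sec:cross}, and
Theorem~\ref{thm:uniform} in Section~\ref{sec:ext}. Neither proof
relies on a result of~\cite{GV} or~\cite{Wu}.

\section{Preliminaries and inclines of finite height}\label{sec:prelim}

The signature is $\{+,\cdot\}$, and an inequality $p\le q$ between terms
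stands for the identity $p+q\approx q$. A \emph{word} $w$ is a product
of $|w|\ge1$ variables. In an ai-semiring, every term equals a sum of
words, sums are least upper bounds, and all term operations are
monotone. In an incline, \eqref{eq:incline} shows that a product lies
below each of its factors and that $a\ge a^2\ge a^3\ge\cdots$.

The \emph{additive height} of an incline is the supremum of the sizes
of the chains in its order. The $k$-generated free algebra of a variety
$\V$ is denoted by $F_\V(k)$. Its elements are the classes $[p]$ of terms
$p$ in $x_1,\ldots,x_k$ modulo the identities of $\V$;
see~\cite{BS}.

The first lemma is a form of~\cite[Proposition~2.3]{Wu}.

\begin{lemma}\label{lem:height}
If $h\ge2$ and $S$ is an incline of additive height at most $h$, then
$S\in\I_h$.
\end{lemma}

\begin{proof}
Take $a_1,\ldots,a_h\in S$ and put $p_i=a_1\cdots a_i$. Two consecutive
members of the sequence
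\[
 p_1\ge p_2\ge\cdots\ge p_h\ge p_ha_h
\]
are equal. If $p_{i-1}=p_i$, then $p_ia_i=p_{i-1}a_i=p_i$. So in all
cases $p_ia_i=p_i$ for some $i\le h$. For this $i$ and every $N\ge1$ we
get $a_1\cdots a_{i-1}a_i^N=p_i$, so the $i$th summand in $\tau_{h,N}$
takes the value $p_h$.
\end{proof}

\section{Factorizations of words}

Fix $h\ge2$. For a word $u$, write $\overline u=u^{|u|}$.
A \emph{factorization} of a word $w$ is a sequence of words
$f=(w_1,\ldots,w_m)$ with $w=w_1\cdots w_m$. Put
\[
 P(f)=\overline{w_1}\,\overline{w_2}\cdots\overline{w_m},
\]
and call $f$ \emph{short} if $m<2h$. The factorization $(w)$ is always
short.

\begin{lemma}\label{lem:factor}
For every word $w$, the variety $\I_h$ satisfies
\[
 w\approx\sum_f P(f),
\]
where $f$ runs over the short factorizations of $w$.
\end{lemma}

\begin{proof}
Denote the sum by $s$. Since $\overline u\le u$ for every word $u$, we
have $s\le w$. The factorization of $w$ into single letters has
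$P(f)=w$. It is therefore enough to prove $P(f)\le s$ for every
factorization $f=(w_1,\ldots,w_m)$ of $w$, and we do so by induction on
$m$. For $m<2h$, the word $P(f)$ is a summand of $s$.

Let $m\ge2h$ and $N=|w|$. For $1\le i\le h$, let $f_i$ be obtained from
$f$ by merging $w_{2i-1}$ and $w_{2i}$ into one factor
$u_i=w_{2i-1}w_{2i}$, and put
$v_i=\overline{w_{2i-1}}\,\overline{w_{2i}}$. Then $v_i\le u_i$ and
$N\ge|u_i|$, so $v_i^N\le u_i^N\le\overline{u_i}$. Write
$P(f)=v_1\cdots v_h\,t$, where the suffix $t$ is absent if $m=2h$.
By $\tau_{h,N}$,
\[
 P(f)\le\sum_{i=1}^h v_1\cdots v_{i-1}v_i^Nv_{i+1}\cdots v_h\,t
 \le\sum_{i=1}^h P(f_i).
\]
Each $f_i$ has $m-1$ factors, so $P(f_i)\le s$ by induction.
\end{proof}

\section{A linear bound on the number of variables}

\begin{proposition}\label{prop:local}
Let $A\in\I_h$. If an identity holds in every subalgebra of $A$
generated by at most $2h$ elements, then it holds in $A$.
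\end{proposition}

\begin{proof}
An identity between two sums of words says that each word on either
side lies below the other side. We may thus assume that the identity is
$w\le q$, with $w$ a word. By Lemma~\ref{lem:factor}, it suffices to
show that $A$ satisfies $P(f)\le q$ for every short factorization
$f=(w_1,\ldots,w_m)$ of $w$.

Let $X$ be the set of variables of $w$ and $q$, and let
$\alpha\colon X\to A$ be an evaluation. Put $b_i=\alpha(w_i)$ for
$1\le i\le m$, and let $b_0$ be the product, in any order, of the
elements $\alpha(x)$ with $x\in X$. Let $B$ be the subalgebra generated
by $b_0,\ldots,b_m$. As $m+1\le2h$, it satisfies $w\le q$. Define
$\beta\colon X\to B$ by
\[
 \beta(x)=\sum\{\,b_i: 0\le i\le m,\ b_i\le\alpha(x)\,\}.
\]
The sum is nonempty because $b_0\le\alpha(x)$, and clearly
$\beta(x)\le\alpha(x)$. If $x$ occurs in $w_i$, then $b_i\le\alpha(x)$,
and hence $b_i\le\beta(x)$. Multiplying these inequalities along the
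letters of $w_i$ gives $b_i^{|w_i|}\le\beta(w_i)$. Therefore
\[
 \alpha(P(f))=b_1^{|w_1|}\cdots b_m^{|w_m|}
 \le\beta(w)\le\beta(q)\le\alpha(q).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:variables}
Every subvariety $\V$ of $\I_h$ is defined by its identities in at most
$2h$ variables.
\end{corollary}

\begin{proof}
Suppose that an algebra $A$ satisfies these identities. The defining
laws of $\I_h$ are among them, since each has at most $\max\{3,h\}$
variables. So $A\in\I_h$. Every subalgebra of $A$ generated by at most
$2h$ elements is a homomorphic image of $F_\V(2h)$, and so lies in $\V$.
By Proposition~\ref{prop:local}, $A$ satisfies all identities of $\V$.
\end{proof}

\section{Finite bases and the Cross property}\label{sec:cross}

What remains is a standard argument, which goes back to
Birkhoff~\cite{Birkhoff}.

\begin{lemma}\label{lem:cross}
If $\V$ is a subvariety of $\I_h$ and $F=F_\V(2h)$ is finite, then $\V$
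is a Cross variety.
\end{lemma}

\begin{proof}
Choose a term $t_a$ in each class $a\in F$. The finitely many identities
\begin{equation}\label{eq:basis}
 x_j\approx t_{[x_j]},\quad t_a+t_b\approx t_{a+b},\quad
 t_at_b\approx t_{ab}\qquad(1\le j\le2h;\ a,b\in F)
\end{equation}
hold in $\V$. By induction on terms, they imply $p\approx t_{[p]}$ for
every term $p$ in $x_1,\ldots,x_{2h}$. They therefore imply all
identities of $\V$ in at most $2h$ variables, and
Corollary~\ref{cor:variables} shows that they define $\V$.

By the same corollary, a subvariety $\U$ of $\V$ is determined by its
identities in $x_1,\ldots,x_{2h}$, and hence by the set of pairs
$(a,b)\in F\times F$ for which $\U$ satisfies $t_a\approx t_b$. So there
are only finitely many subvarieties. For $\U=\var F$, evaluation at the
free generators shows that this set is the diagonal, as it is for
$\U=\V$. Thus $\V=\var F$.
\end{proof}

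\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $h\ge2$ at least as large as the additive height of $S$. Then
$\V=\var S$ is contained in $\I_h$ by Lemma~\ref{lem:height}. The
algebra $F_\V(2h)$ is finite, being the algebra of term functions
$S^{2h}\to S$. Now apply Lemma~\ref{lem:cross}.
\end{proof}

The basis~\eqref{eq:basis} can be computed from the operation tables of
$S$. One closes the $2h$ projections $S^{2h}\to S$ under pointwise
addition and multiplication, recording a term for each function found.

\section{Local finiteness and decreasing Catalan semirings}\label{sec:ext}

\subsection{Local finiteness}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
In view of Lemma~\ref{lem:height}, Corollary~\ref{cor:variables}, and
Lemma~\ref{lem:cross}, we need only show that $F_{\I_h}(k)$ is finite
for every $k$.

Identifying all variables in $\tau_{h,2}$ gives $x^h\le x^{h+1}$, so
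$x^N\approx x^h$ holds in $\I_h$ for all $N\ge h$. Suppose that words
$u$ and $v$ contain the same variables. Then $v$ lies below each letter
of $u$, so $v^{|u|}\le u$ and $v^h\approx v^{h|u|}\le u^h$. By symmetry,
$u^h\approx v^h$. Consequently, when $|u|\ge h$, the class of
$\overline u$ depends only on the set of variables of $u$.

Only finitely many words in $x_1,\ldots,x_k$ have length less than $h$.
Hence the words $\overline u$ in these variables represent finitely many
elements of $F_{\I_h}(k)$. By Lemma~\ref{lem:factor}, every element of
$F_{\I_h}(k)$ is a sum of products of fewer than $2h$ of them. Since
addition is commutative and idempotent, there are finitely many such
sums.
\end{proof}

\subsection{The Catalan case}

We first verify the equality $\W_{h+1}=\I_h$ announced in the
introduction. The inclusion $\I_h\subseteq\W_{h+1}$ holds by definition.
Conversely, identifying all variables in $\tau_{h,h+1}$ gives
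$x^h\le x^{2h}$, whence $x^h\approx x^{h+1}$ in $\W_{h+1}$. Thus
$x^{h+1}\le x^N$ for every $N\ge1$, and $\tau_{h,N}$ follows from
$\tau_{h,h+1}$ by monotonicity.

The \emph{decreasing Catalan semiring} $\Cminus n$ is the set of
order-preserving self-maps $\gamma$ of $\{1,\ldots,n\}$ with
$i\gamma\le i$ for all $i$, under pointwise maximum and composition.
Gusev and Volkov proved that $\var\Cminus n=\W_n$ for $n\ge3$
(\cite[Theorem~4.12]{GV}, as quoted in~\cite{Wu}). Combining their
result with Theorem~\ref{thm:uniform} for $h=n-1$, we obtain the
following.

\begin{corollary}
For $n\ge3$, every subvariety of $\var\Cminus n$ is a Cross variety
defined by identities in at most $2n-2$ variables.
\end{corollary}

The corresponding bound in~\cite[Corollary~6.2]{Wu} is $n-2+2^{n-1}$.

\end{document}
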